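\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathfrak X}
\newcommand{\FF}{\mathfrak F}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Av}{Av}
\newcommand{\Lip}{\mathrm{Lip}}

\title[Anomalous diffusion in porous domains]{Fractional hypocoercivity and anomalous diffusion in porous domains: doubling of the order}
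\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study linear Boltzmann and L\'evy--Fokker--Planck equations whose equilibrium decays like $|v|^{-d-2s}$, in a container filled with a porous medium. In a fixed domain, such equations relax like a diffusion of order $2s$. We show that the pores change this order into $\min(4s,2)$. We first determine the sharp relaxation time for all $s\in(0,1)$, uniformly in the Knudsen number and the pore size, with no periodicity assumption. For $s\le1/2$ and stationary ergodic media, we then prove that the kinetic semigroup converges almost surely, in operator norm, to the one generated by a multiple of the spectral power $(-\operatorname{div}A\nabla)^{2s}$ with Neumann condition. The order also doubles for the linear Boltzmann equation in a Sinai billiard with purely specular walls.
\end{abstract}

\maketitle
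\tableofcontents

\section{Introduction}
\subsection{The problem}
Let $d\ge2$ and $s\in(0,1)$. A container $U\subset\R^d$, which is a bounded connected Lipschitz open set, is filled with a solid matrix, and particles move in the pore space $\Omega\subset U$. Let $n$ be the outer normal of $\Omega$, and let $\gamma_\pm$ be the traces on $\Sigma_\pm=\{(x,v)\in\partial\Omega\times\R^d:\pm v\cdot n(x)>0\}$. The density $f(t,x,v)$ solves
\begin{equation}\label{eq:kin}
\theta\,\partial_tf+\eps\,v\cdot\nabla_xf=Lf\qquad\text{in }\R^+\times\Omega\times\R^d,
\end{equation}
with a reflection law on $\partial\Omega$. Here $\eps$ is the Knudsen number, $\theta$ fixes the unit of time, and the equilibrium $M$ of $L$ decays like $|v|^{-d-2s}$.

In the whole space, the choice $\theta=\eps^{2s}$ leads to a fractional heat equation of order $2s$ \cite{JKO,MMM,Mellet,CMT}. Walls modify the limiting operator but, in the geometries studied in \cite{AS,Cesbron,CMP,BF}, not its order. Herda, Pegon and Tristani \cite{HPT}, building on \cite{BDL,BCMT}, proved that in a bounded $C^2$ domain with Maxwell walls and $\theta=\eps^{2s}$, solutions relax at a rate at least $c\operatorname{diam}(\Omega)^{-2s}$, uniformly in $\eps$. Their constant $c$ depends on the shape of $\Omega$ in an unspecified way.

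In all these works the exponent is read off from the tail of $M$. We ask whether this remains true when walls are present everywhere, at a small scale $\delta$. It does not, for the following heuristic reason. A particle of speed $|v|$ covers a path of length $\eps|v|$ before it is slowed down. If the walls turn it after each length $\delta$, its displacement is only $\sqrt{\eps\delta|v|}$, and this quantity has tail index $4s$.

\medskip\noindent{\it The collision operator.}
As in \cite{HPT}, $L$ is one of
\begin{align*}
L_1f&=\int_{\R^d}\zeta(x,v,v')\big[f(v')M(v)-f(v)M(v')\big]\d v',\qquad M(v)=c_{d,s}(1+|v|^2)^{-\frac{d+2s}2},\\
L_2f&=\nu(x)\big[-(-\Delta_v)^sf+\nabla_v\cdot(vf)\big].
\end{align*}
The coefficients are measurable and lie between two positive constants, and $\zeta$ is symmetric in $(v,v')$. For $L_1$ we set $\nu(x,v)=\int\zeta(x,v,v')M(v')\d v'$. For $L_2$, $M$ is the stable density spanning the kernel. In both cases $M$ is a positive radial probability density, and
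\[
m_\infty\coloneqq|\Sp^{d-1}|\lim_{|v|\to\infty}|v|^{d+2s}M(v)\in(0,\infty),
\]
see \cite{BG} for $L_2$.

\medskip\noindent{\it The geometry.}
Fix $K\ge2$. A nonempty open set $O\subset\R^d$ is a \emph{$K$-medium} if
\begin{itemize}
\item[(G1)] each point of $\partial O$ is touched by an interior and an exterior ball of radius $1/K$;
\item[(G2)] each segment of length $K$ contains a point at distance at least $1/K$ from $O$;
\item[(G3)] any $y,y'\in\overline O$ are joined in $\overline O$ by a path of length at most $K|y-y'|$.
\end{itemize}
These conditions express regularity, finite horizon and connectedness. We call $\Omega\subset U$ a \emph{porous domain of pore size $\delta$} if $\delta^{-1}\Omega$ is a $K$-medium and every point of $U$ is within distance $K\delta$ of $\Omega$.

For an example, replace the edges of $\Z^d$ by thin curved tubes with smooth junctions, the shapes being chosen freely from a finite list. For small $\delta$, one obtains a porous domain by rescaling and keeping the edges of the cells that meet $\{x\in U:\dist(x,\partial U)>2\sqrt d\,\delta\}$.

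\medskip\noindent{\it The reflection operator.}
We work with $h=f/M$. Let $R_xv=v-2(v\cdot n)n$ and $\alpha\in[0,1]$. The Maxwell condition is
\begin{equation}\label{eq:bc}
\gamma_-h(x,R_xv)=(1-\alpha)\gamma_+h(x,v)+\alpha\,\Pi\gamma_+h(x,v),\qquad(x,v)\in\Sigma_+,
\end{equation}
where $\Pi$ is one of the two projections
\[
\Pi h=\frac{\int_{\omega\cdot n>0}h(x,|v|\omega)\,\omega\cdot n\d\omega}{\int_{\omega\cdot n>0}\omega\cdot n\d\omega}
\qquad\text{or}\qquad
\Pi h=\frac{\int_{w\cdot n>0}h(x,w)M(w)\,w\cdot n\d w}{\int_{w\cdot n>0}M(w)\,w\cdot n\d w}.
\]
Here $\mathrm d\omega$ is the uniform probability on $\Sp=\Sp^{d-1}$. The first choice is Lambert's cosine law. It preserves the speed, and we speak of \emph{elastic} walls. The second describes the \emph{thermalizing} walls of \cite{HPT} and requires $s>1/2$.

\subsection{Functional framework and notation}
Let $\HH=L^2(\Omega\times\R^d;M\d v\d x)$, with scalar product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. The subscript $\partial$ refers to $L^2(\Sigma_+;M\,v\cdot n)$. We set $\rho[h]=\int hM\d v$, $h^\perp=h-\rho[h]$ and $\Pi^\perp=1-\Pi$, and $P$ is the orthogonal projection of $\HH$ on constants. We write $v=|v|\omega$. The formal adjoints of the collision operators are
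\[
L_1^\dagger\varphi=\int\zeta\,M(v')\big[\varphi(v')-\varphi(v)\big]\d v',\qquad
L_2^\dagger\varphi=-\nu\big[(-\Delta_v)^s\varphi+v\cdot\nabla_v\varphi\big].
\]
There is $\lambda_0>0$ such that $\iint hL(Mh)\le-\lambda_0\|h^\perp\|^2$, see \cite{GI} and \cite[Section 2.2]{HPT}.

A function $\varphi$ is \emph{balanced} if $\int_\Sp\varphi(x,r\omega)\,\omega\cdot n\d\omega=0$ for all $x\in\partial\Omega$ and $r>0$. Even functions of $v$ are balanced. A \emph{test function} is a balanced Lipschitz function on $\overline\Omega\times\R^d$ with compact support, which also has bounded second derivatives in $v$ if $s>1/2$. On $\Sigma_+$ we put
\[
T\varphi(x,v)=\varphi(x,v)-(1-\alpha)\varphi(x,R_xv).
\]
For $\alpha>0$, problem \eqref{eq:kin}--\eqref{eq:bc} is solved by a strongly continuous contraction semigroup $S(t)$ on $\HH$, with $S(t)P=PS(t)=P$, in the following sense. To each $h(t)=S(t)h(0)$ is attached a function $g$ on $\R^+\times\Sigma_+$, which stands for $\Pi^\perp\gamma_+h$. It satisfies $\Pi g=0$ and
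\begin{gather}
\theta\frac{\mathrm d}{\mathrm dt}\la h,\varphi\ra=\eps\la h,v\cdot\nabla_x\varphi\ra+\la h^\perp,L^\dagger\varphi\ra-\eps\la g,T\varphi\ra_\partial,\label{eq:weak}\\
\|h(t)\|^2+\frac1\theta\int_0^t\Big(2\lambda_0\|h^\perp\|^2+\alpha(2-\alpha)\eps\|g\|_\partial^2\Big)\le\|h(0)\|^2,\label{eq:energy}
\end{gather}
for all test functions $\varphi$ and all $t\ge0$. Such a semigroup is constructed in Appendix~\ref{app:sg}, and our results hold for any semigroup with these properties.

The constants $c$, $C$ and those implied by $\lesssim$ depend on $d,s,K,U,\alpha$, on the bounds on the coefficients and on fixed auxiliary functions. They never depend on $\eps$, $\delta$ or the particular medium. Lipschitz norms include the supremum norm.

\subsection{Main results}
Throughout, $0<\eps\le\delta\le1/2$, with no other relation between $\eps$ and $\delta$, and
\begin{equation}\label{eq:theta}
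\theta=\begin{cases}(\eps\delta)^{2s}&\text{if }s<1/2,\\ \eps\delta\,|\log\delta|&\text{if }s=1/2,\\ \eps^{2s}\delta^{2-2s}&\text{if }s>1/2.\end{cases}
\end{equation}
Our first result says that this is the correct time scale in every porous domain.

\begin{theo}\label{theo:hypo}
Let $s\in(0,1)$, $\alpha\in(0,1]$ and $L\in\{L_1,L_2\}$. In every porous domain of pore size $\delta$, with either type of wall,
\[
\|S(t)-P\|_{\HH\to\HH}\le Ce^{-ct}\qquad\text{for all }t\ge0.
\]
Conversely, $\|S(t)-P\|_{\HH\to\HH}\ge1/2$ whenever $t\le c$ and $\delta\le c$.
\end{theo}

By scaling, the rate in a container of diameter $D$ is proportional to $D^{-4s}$ if $s<1/2$, and to $D^{-2}$ if $s>1/2$. It was $D^{-2s}$ without pores. In the time unit of \cite{HPT}, the rate is of order $\delta^{2s}$, $\delta|\log\delta|$ or $\delta^{2-2s}$, so the dependence on the shape in \cite{HPT} cannot be removed.

To identify the limit we assume that the medium is statistically homogeneous.
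\begin{itemize}
\item[(S1)] $O$ is a random $K$-medium which meets every ball of radius $K$. Together with the coefficient $\zeta(y,v,v')$ or $\nu(y)$, it is stationary under an ergodic action of $\Z^d$.
\item[(S2)] $\Omega$ is a porous domain of pore size $\delta$ which coincides with $\delta O$ in $\{x\in U:\dist(x,\partial U)>K\delta\}$. The coefficients are evaluated at $y=x/\delta$.
\item[(S3)] If $L=L_1$, then $\nu(y,r\omega)\to\nu_\infty(y,\omega)$ uniformly as $r\to\infty$. If $L=L_2$, we set $\nu_\infty=\nu$.
\end{itemize}
Periodic media are included. Let $\varpi=\E|O\cap[0,1)^d|$ be the porosity, and let $\bar\nu$ be the mean of $\nu_\infty$ over $O\times\Sp$. Let $\I:L^2(U)\to\HH$ be the restriction map, so that $\I^*h=\one_\Omega\rho[h]$.

\begin{theo}\label{theo:limit}
Let $s\in(0,1/2]$, $\alpha\in(0,1]$ and $L\in\{L_1,L_2\}$, with elastic walls, and assume {\rm(S1)--(S3)}. There is a deterministic symmetric positive definite matrix $A$, given by \eqref{eq:A} and depending only on $\alpha$ and the law of $O$, with the following property. Let $\A=-\operatorname{div}(A\nabla)$ in $L^2(U)$, with Neumann condition. Almost surely, for every $t_0>0$,
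\begin{equation}\label{eq:limit}
\lim_{\delta\to0}\ \sup_{0<\eps\le\delta}\ \sup_{t\ge t_0}\ \Big\|S(t)-\varpi^{-1}\,\I\,e^{-\kappa t\A^{2s}}\I^*\Big\|_{\HH\to\HH}=0.
\end{equation}
Here $\kappa=2m_\infty$ if $s=1/2$, while for $s<1/2$
\[
\kappa=\frac{\pi\,m_\infty\bar\nu^{1-2s}}{\sin(2\pi s)}\quad\text{if }L=L_1,\qquad\kappa=\Gamma(1-2s)\,m_\infty\bar\nu^{1-2s}\quad\text{if }L=L_2.
\]
\end{theo}

The limiting equation $\partial_t\rho+\kappa\A^{2s}\rho=0$ has order $4s$. If the law of $O$ has the symmetries of the cube, then $A$ is scalar and $\A^{2s}$ is a multiple of the spectral Neumann fractional Laplacian $(-\Delta_N)^{2s}$.

Random reflections are not needed for the order to double. Let $O$ be a $\Z^d$-periodic $K$-medium. Let $y_\ell$ be the position after path length $\ell$ along the specular billiard flow, started from the uniform law on $(O/\Z^d)\times\Sp$. Consider the following property.
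\begin{itemize}
\item[(B)] The flow on $(O/\Z^d)\times\Sp$ is ergodic, $\E|y_\ell-y_0|^2\le C\ell$, and $(y_\ell-y_0)/\sqrt\ell$ converges in law to a centered Gaussian with invertible covariance $2A$.
\end{itemize}
This holds in the plane for disjoint convex $C^3$ scatterers of positive curvature with finite horizon. See \cite{Sinai} for ergodicity, \cite{BS,BSC} for the limit theorem and \cite{MT} for the moment bound.

\begin{theo}\label{theo:sinai}
Let $s<1/2$, $\alpha=0$, $U=\R^d/\Z^d$, $\delta^{-1}\in\mathbb N$ and $\Omega=\delta O/\Z^d$. Let $L=L_1$, with a coefficient $\zeta(x/\delta,v,v')$ that is $\Z^d$-periodic in its first variable and satisfies {\rm(S3)}. If {\rm(B)} holds, then so does \eqref{eq:limit}, with $\A=-\operatorname{div}(A\nabla)$ on the torus.
\end{theo}

Convergence in operator norm gives the exact asymptotics of the hypocoercive rate.

\begin{cor}\label{cor:gap}
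In Theorems~\ref{theo:limit} and~\ref{theo:sinai}, the rate $-\lim_{t\to\infty}t^{-1}\log\|S(t)-P\|$ converges to $\kappa\,\mu_1(\A)^{2s}$ as $\delta\to0$, uniformly in $\eps\le\delta$. Here $\mu_1(\A)$ is the first positive eigenvalue of $\A$.
\end{cor}

For $s>1/2$ we determine the time scale but do not identify the limit. For purely specular walls we do not treat $L_2$.

Let us compare these statements with earlier work. Without collisions, a heat equation was derived in \cite{BDG} for planar periodic scatterers with total accommodation, and a quenched invariance principle was proved in \cite{CPSV} for random tubes. Homogenization of stable-like operators with a prescribed oscillating kernel preserves their order \cite{KPZ,CCKW}. Spectral powers of elliptic operators, studied for instance in \cite{CS}, are classically produced by Bochner subordination. They were recently obtained in \cite{Zhang} as limits of diffusions driven by heavy-tailed bursts of activity. In \eqref{eq:kin} there is no underlying diffusion and no independent clock: both have to be extracted from transport, collisions and reflections. As far as we know, the following points are new:
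\begin{enumerate}
\item the sharp relaxation time of heavy-tailed kinetic equations in domains with microstructure;
\item a limit theorem in which reflecting obstacles double the order of the fractional diffusion;
\item a kinetic derivation of the spectral Neumann fractional Laplacian in a general domain.
\end{enumerate}

As in \cite{BDL,HPT}, we use velocity moments adapted to the heavy tail. Instead of modifying the norm, we prove a space-time Poincar\'e inequality, following the strategy of \cite{AAMN,DHHM}. For $s\le1/2$ we must also use the dissipation of very fast particles at the walls. The limit is identified by combining Mellet's moment method \cite{Mellet} with oscillating test functions \cite{JKOl}, and the formula for $A$ is an even-parity variational principle in the spirit of \cite{Vlad}. The main obstacle is that grazing trajectories make the natural test functions discontinuous, whereas $L_2$ differentiates in $v$. We overcome it by constructing Lipschitz solutions of the transport equation that are exactly balanced at every point of the wall (Lemmas~\ref{lem:div} and~\ref{lem:corr}).

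\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects the tools used to build test functions. Theorem~\ref{theo:hypo} is proved in Section~\ref{sec:hypo} and the limit theorems in Section~\ref{sec:limit}. Appendix~\ref{app:flux} contains a geometric construction, and Appendix~\ref{app:sg} the existence of the semigroup.

\section{Preliminaries}\label{sec:prelim}
\subsection{Velocity scales and collision estimates}
Set
\[
V_0=\delta/\eps\ge1,\qquad V_1=1/(\eps\delta)=\delta^{-2}V_0.
\]
These are the speeds needed to cross a pore and to cross the container in one collision time. From \eqref{eq:theta},
\begin{equation}\label{eq:scales}
\frac1{V_1}\int_{V_0\le|v|\le CV_1}|v|M\d v+\delta^2V_0^{-2s}+V_1^{-2s}\lesssim\theta,\qquad\delta^2V_0^{-2s}=o(\theta)\ \text{ if }s\le\tfrac12,\ \delta\to0.
\end{equation}
For $s>1/2$ the integral may be extended to infinity.

We fix a smooth $\vartheta:\R^+\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. We also fix a smooth partition of unity $\beta_j=\beta_0(\cdot-j)\ge0$, $j\in\Z^d$, with $\beta_0$ supported in $(-1,1)^d$. A \emph{profile} is a function $G\in C_c^\infty([0,\infty))$ equal to $1$ near $0$. We set
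\[
\LL G=1-G\quad\text{if }L=L_1,\qquad\LL G=-rG'(r)\quad\text{if }L=L_2.
\]
Finally, $\|\cdot\|_*$ is the Lipschitz norm if $s\le1/2$, and the $C^2$ norm otherwise.

\begin{lem}\label{lem:coll}
Let $V\ge1$, let $\Phi$ be supported in a fixed annulus away from $0$, let $\psi$ be a function on $\Sp$, and let $G$ be a profile. Uniformly in $x$,
\begin{gather}
\|L^\dagger[\Phi(v/V)]\|_{L^2(M)}\lesssim V^{-s}\|\Phi\|_*,\label{eq:c1}\\
\big\|L^\dagger\big[\psi(\omega)\vartheta(|v|/V_0)G(|v|/V)\big]\big\|_{L^2(M)}\lesssim V_0^{-s}\|\psi\|_*,\label{eq:c2}\\
L^\dagger[G(|v|/V)]=\nu\,(\LL G)(|v|/V)+O_{L^\infty}(V^{-2s}),\qquad\|L^\dagger[G(|v|/V)]\|_{L^2(M)}\lesssim V^{-s}.\label{eq:c3}
\end{gather}
\end{lem}

\begin{proof}
The set $\{|v|\ge cV\}$ has $M$-measure $O(V^{-2s})$. This gives \eqref{eq:c1} for $L_1^\dagger$, which is bounded on $L^2(M)$, and for the drift part of $L_2^\dagger$. The remaining part is $-\nu V^{-2s}F(v/V)$, with $F=(-\Delta)^s\Phi$. The function $F$ is bounded near $0$ and belongs to $L^2(\R^d)$, with both norms $\lesssim\|\Phi\|_*$. Hence $\|F(\cdot/V)\|_{L^2(M)}\lesssim\|\Phi\|_*$, and \eqref{eq:c1} follows. Summing \eqref{eq:c1} over dyadic shells gives \eqref{eq:c2}. The remainder in \eqref{eq:c3} is $\int\zeta M(v')[G(|v'|/V)-1]\d v'$ or $-\nu(-\Delta_v)^s[G(|v|/V)]$, and both are $O(V^{-2s})$.
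\end{proof}

\subsection{Smooth first integrals}\label{subsec:first}
Let $O$ be a $K$-medium. A \emph{chord} is a component of the intersection of $O$ with an oriented line. Its length is at most $K$. A \emph{first integral} is a function on $O\times\Sp$ that is constant along almost every chord; it therefore has boundary values. The map from the entry point of a chord to its exit point preserves the measure $|\omega\cdot n|\d\omega\d\mathcal H^{d-1}$. Consequently the \emph{flux}
\[
\FF\psi(y)=\int_\Sp\psi(y,\omega)\,\omega\cdot n(y)\d\omega,\qquad y\in\partial O,
\]
has integral zero when $\psi$ is a first integral with integrable boundary values. We write $\|\cdot\|_{\rm w}$ for the $L^2$ norm of this measure on $\Gamma_+=\{(y,\omega)\in\partial O\times\Sp:\omega\cdot n>0\}$.

Averaging along chords produces discontinuous first integrals. To obtain smooth ones, we let the line penetrate slightly into the solid. For $k\ge6K$, let $\sigma_k$ be the mollification at scale $1/k$ of $k\one_{\dist(\cdot,O)>2/k}$. It vanishes near $\overline O$, and equals $k$ where $\dist(\cdot,O)>3/k$. Take a smooth even $F:\R\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Set
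\[
w_k(y,\omega,l)=F\Big(\int_0^l\sigma_k(y+l'\omega)\d l'\Big),\qquad
\mathsf E_kp(y,\omega)=\frac{\int_\R p(y+l\omega,\omega)\,w_k\d l}{\int_\R w_k\d l}.
\]
Then $w_k=1$ for $|l|\le1/(2k)$, and $w_k=0$ for $|l|\ge K+1$ by (G2). Since $\sigma_k=0$ on $\overline O$,
\begin{equation}\label{eq:w}
\omega\cdot\nabla_yw_k=\partial_lw_k\qquad\text{for }y\in\overline O.
\end{equation}
Thus $\mathsf E_kp$ is a smooth first integral when $p$ is smooth. Almost every line crosses $\partial O$ transversally, and on such a line $w_k$ tends to the indicator of the chord. So for bounded $p$, $\mathsf E_kp$ tends boundedly to the mean of $p$ on almost every chord as $k\to\infty$.

Applying $\mathsf E_{6K}$ to the position, we define
\[
\chi(y,\omega)=\mathsf E_{6K}[y]-y=\omega\,\frac{\int l\,w_{6K}\d l}{\int w_{6K}\d l}.
\]
This vector field is even in $\omega$ and bounded with all its derivatives, and $y+\chi$ is a first integral. These constructions commute with translations and only depend on $O\cap B(y,K+2)$.

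\subsection{A kinetic divergence problem}
\begin{lem}\label{lem:div}
For $\ell\ge1$ there is $C=C(d,K,\ell)$ such that the following holds for every $K$-medium $O$ and every $z\in\R^d$.
\begin{enumerate}
\item Let $q$ be Lipschitz on $\partial O$, supported in $B(z,\ell)$, with $\int q=0$. There is a Lipschitz first integral $\psi$, supported in $B(z,C)\times\Sp$, such that
\[
\FF\psi=q,\qquad\|\psi\|_\Lip\le C\|q\|_\Lip,\qquad\|\psi\|_{\rm w}\le C\|q\|_{L^2(\partial O)}.
\]
\item Let $p$ be Lipschitz on $\R^d\times\Sp$, supported in $B(z,\ell)\times\Sp$, with $\int_{O\times\Sp}p=0$. There is a balanced $\psi$, supported in $B(z,C)\times\Sp$, such that $\omega\cdot\nabla\psi=p$ in $O$ and $\|\psi\|_\Lip\le C\|p\|_\Lip$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is proved in Appendix~\ref{app:flux}. For (2), let $\psi_0=\int_{-\infty}^0p(y+l\omega,\omega)w_{6K}\d l$. By \eqref{eq:w}, $\omega\cdot\nabla\psi_0=p$ in $O$. The flux of $\psi_0$ is Lipschitz because $n$ is, and its integral is $\int_{O\times\Sp}p=0$. Subtract from $\psi_0$ the first integral given by (1) for $q=\FF\psi_0$.
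\end{proof}

\section{Fractional hypocoercivity}\label{sec:hypo}
In this section $O=\delta^{-1}\Omega$ and $\rho=\rho[h]$. In the variables $\tau=t/\theta$ and $y=x/\delta$, and with integrals taken in $y$, \eqref{eq:weak} reads
\begin{equation}\label{eq:micro}
\frac{\mathrm d}{\mathrm d\tau}\la h,\varphi\ra=V_0^{-1}\la h,v\cdot\nabla_y\varphi\ra+\la h^\perp,L^\dagger\varphi\ra-V_0^{-1}\la g,T\varphi\ra_\partial.
\end{equation}

\subsection{The pore scale}
For $m\in\mathbb N$ and $j\in\Z^d$, let $Q_\ell=Q_\ell(m,j)=(m,m+1)\times(O\cap B(j,\ell))$. We denote by $\|\cdot\|_{Q_\ell}$ the norm of $L^2(Q_\ell;L^2(M))$.

\begin{lem}\label{lem:pore}
For $\ell\ge1$ there is $C$ such that, for all $m,j$, some constant $c_{m,j}$ satisfies
\[
\|\rho-c_{m,j}\|_{Q_\ell}\le CV_0^s\|h^\perp\|_{Q_C}.
\]
The boundary condition plays no role in this estimate.
\end{lem}

\begin{proof}
Choose smooth functions $\varphi_0,\dots,\varphi_d$ of $v$, of the form $V_0^{2s}\Phi_i(v/V_0)$, with $\Phi_i$ bounded in $C^2$ and supported in $1\le|w|\le2$. Take $\varphi_0$ radial with $\int\varphi_0M=1$. For $i\ge1$ take $\varphi_i$ odd, with $V_0^{-1}\int v\varphi_iM$ equal to the $i$-th basis vector. By \eqref{eq:c1}, the functions $\varphi_i$, $v\varphi_i/V_0$ and $L^\dagger\varphi_i$ are $O(V_0^s)$ in $L^2(M)$. Writing $\partial_0=\partial_\tau$, \eqref{eq:micro} gives, in the interior,
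\[
\partial_i\rho=-\partial_\tau\!\int h^\perp\varphi_iM-\operatorname{div}_y\!\int h^\perp\frac v{V_0}\varphi_iM+\int h^\perp L^\dagger\varphi_i\,M.
\]
Hence $\|\nabla_{\tau,y}\rho\|_{H^{-1}(Q_C)}\lesssim V_0^s\|h^\perp\|_{Q_C}$.

We use the Ne\v cas inequality $\inf_c\|\rho-c\|_{L^2}\le C\|\nabla\rho\|_{H^{-1}}$. It holds on a bounded domain that is star-shaped with respect to a ball, with a constant controlled by the diameter and by the radius of the ball \cite[Section III.3]{Galdi}. By (G1) and (G3), $O\cap B(j,\ell)$ is covered by a bounded number of uniformly star-shaped subsets of $O\cap B(j,C)$, linked to one another through overlaps of measure at least $1/C$. Apply the inequality on their products with $(m,m+1)$, and compare the constants on the overlaps.
\end{proof}

\subsection{Macroscopic quantities carried by fast particles}
For $t_*\ge1$, let
\[
\DD=\frac1\theta\int_0^{t_*+1}\big(\|h^\perp\|^2+\eps\|g\|_\partial^2\big)\d t.
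\]

\begin{prop}\label{prop:H1}
For every $a\in[\delta^2,1]$ there is $u\in L^2(0,t_*;H^1(U))$ such that
\[
\int_0^{t_*}\|h-u\|^2\d t\lesssim a^{s/4}\DD,\qquad\int_0^{t_*}\|\nabla u\|_{L^2(U)}^2\d t\lesssim a^{-1}\DD.
\]
\end{prop}

\begin{proof}
Let $V\ge V_0$. Take $k_V=V^{2s}\Phi(v/V)$ radial and supported in $V\le|v|\le2V$, with $\Phi$ bounded in $C^2$ and $\int k_VM=1$. Take a bump $\eta_m(\tau)=\eta_0(\tau-m)$ of integral one in $(m,m+1)$. For each $j$ such that the support of $\beta_j(\cdot/\delta)$ meets $U$, take a bump $b_j(y)$ of integral one in a ball of radius $1/K$ contained in $O\cap B(j,C)$. Define
\[
u_{m,j}=\iiint\eta_mb_jk_V\,hM\d v\d y\d\tau,\qquad u(t,x)=\sum_ju_{m,j}\beta_j(x/\delta)\quad\text{for }m<t/\theta<m+1.
\]
By Lemma~\ref{lem:pore}, for every $j'$ equal or adjacent to $j$,
\begin{equation}\label{eq:close}
|u_{m,j'}-c_{m,j}|\lesssim V^s\|h^\perp\|_{Q_C}.
\end{equation}
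The boxes have bounded overlap, so summation gives
\begin{equation}\label{eq:u1}
\int_0^{t_*}\|h-u\|^2\lesssim V^{2s}\theta\DD.
\end{equation}

If $s>1/2$, take $V=V_0$, so that $V^{2s}\theta=\delta^2$. By \eqref{eq:close}, $\int\|\nabla u\|^2\lesssim\delta^{-2}V_0^{2s}\theta\DD=\DD$, and the proof is complete.

If $s\le1/2$, we need a better bound on the differences. Lemma~\ref{lem:div}(2) gives a balanced $\psi$ with $\omega\cdot\nabla\psi=b_j-b_{j'}$. Use $\varphi=\psi k_VV_0/|v|$ in \eqref{eq:micro}. Since $\int\eta_m'=0$,
\[
u_{m,j}-u_{m,j'}=-\int\eta_m'\la h-c_{m,j},\varphi\ra-\int\eta_m\la h^\perp,L^\dagger\varphi\ra+\int\eta_m\Big\la g,\frac{k_V}{|v|}T\psi\Big\ra_\partial.
\]
The first two terms are $O(V_0V^{s-1}\|h^\perp\|_{Q_C})$, by Lemma~\ref{lem:pore} and \eqref{eq:c1}. The last is at most $CV^{s-1/2}$ times the local $L^2$ norm of $g_V=g\one_{V\le|v|\le2V}$. We square, sum, and return to the variables $(t,x)$. Using $V_0/\delta=1/\eps$ and $1/\delta=\eps V_1$, we obtain
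\begin{equation}\label{eq:u2}
\int_0^{t_*}\|\nabla u\|^2_{L^2(U)}\lesssim\frac{V^{2s}\theta}{(\eps V)^2}\DD+V_1V^{2s-1}\int_0^{t_*+1}\eps\|g_V\|_\partial^2.
\end{equation}

If $s<1/2$, take $V=aV_1$. The right side of \eqref{eq:u1} is $a^{2s}\DD$, and that of \eqref{eq:u2} is at most $(\delta^2a^{2s-2}+a^{2s-1})\DD\le2a^{-1}\DD$.

If $s=1/2$, there are at least $c|\log\delta|$ values $V=2^iV_0$ with $\delta^{-1/2}\le2^i\le\delta^{-3/2}$. For one of them, $\int\eps\|g_V\|_\partial^2\lesssim\theta\DD/|\log\delta|=\DD/V_1$. With this choice, the right side of \eqref{eq:u1} and the first term of \eqref{eq:u2} are both $O(\delta^{1/2}|\log\delta|\,\DD)$. The last term of \eqref{eq:u2} is $O(\DD)$. Since $\delta^{1/2}|\log\delta|\lesssim a^{1/8}$, the result follows.
\end{proof}

\subsection{Evolution of the moments}
Let $e\in C_c^\infty(\R^d)$, let $G$ be a profile and let $V\ge V_1$. Set
\[
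\tilde e=\frac{e(x+\delta\chi(x/\delta,\omega))-e(x)}\delta=\chi\cdot\nabla e+O(\delta),\qquad\varphi_e=G(|v|/V)\big[e+\delta\,\vartheta(|v|/V_0)\,\tilde e\big].
\]
The function $\varphi_e$ is smooth and even, hence a test function, and $\|\varphi_e-e\|\lesssim\theta^{1/2}$. Since $e+\delta\tilde e$ is constant along chords,
\[
\eps v\cdot\nabla\varphi_e=\eps\,G\,(1-\vartheta)\,v\cdot\nabla e.
\]
This is odd in $v$ and has norm $O(\delta V_0^{-s})$. By \eqref{eq:weak} and \eqref{eq:c2},
\begin{equation}\label{eq:mom}
\frac{\mathrm d}{\mathrm dt}\la h,\varphi_e\ra=\frac1\theta\big\la h^\perp,e\,L^\dagger[G(|v|/V)]\big\ra-\frac\eps\theta\big\la g,\alpha Ge+\delta\vartheta G\,T\tilde e\big\ra_\partial+O\Big(\frac{\delta V_0^{-s}}\theta\|h^\perp\|\Big).
\end{equation}

\begin{lem}\label{lem:mom}
For all $t,t'\ge0$, $\ |\la h(t)-h(t'),e\ra|\le C_e\big(|t-t'|^{1/2}+\theta^{1/2}\big)\|h(0)\|$.
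\end{lem}

\begin{proof}
By (G1), the area of $\partial\Omega$ is $O(1/\delta)$. For elastic walls take $V=V_1$; then $\la g,Ge\ra_\partial=0$. For thermalizing walls, $\la g,Ge\ra_\partial=\la g,(G-1)e\ra_\partial$, and since $s>1/2$ we can take $V$ so large that $\eps\|(G-1)e\|_\partial^2\le\theta$. In both cases \eqref{eq:scales} gives $\eps\|\delta\vartheta G\,T\tilde e\|_\partial^2\lesssim\theta$. With \eqref{eq:c3}, the right side of \eqref{eq:mom} is therefore at most $C\theta^{-1/2}(\|h^\perp\|+\sqrt\eps\|g\|_\partial)$. We conclude by \eqref{eq:energy}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:hypo}}
Let $Ph(0)=0$. Apply Proposition~\ref{prop:H1} with $a=t_*=1$, and let $\bar u(t)$ be the mean of $u(t)$ on $U$. Since $h(t)$ is orthogonal to constants and has nonincreasing norm, the Poincar\'e inequality of $U$ and \eqref{eq:energy} give
\[
\|h(2)\|^2\le\int_0^1\|h-\bar u\|^2\d t\lesssim\DD\lesssim\|h(0)\|^2-\|h(2)\|^2.
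\]
Thus $\|S(2)-P\|\le1-c$, and exponential decay follows.

For the converse, take $h(0)=x_1-Px_1$. The set $\Omega$ contains a ball of radius $\delta/K$ within distance $C\delta$ of every point of $U$, so $\|h(0)\|\ge c$. Lemma~\ref{lem:mom} gives $\la h(t),h(0)\ra\ge\frac12\|h(0)\|^2$ when $t$ and $\delta$ are small.\qed

\section{The anomalous diffusion limit}\label{sec:limit}
In Sections~\ref{subsec:A}--\ref{subsec:proof} we work under the assumptions of Theorem~\ref{theo:limit}, and $O$ is the stationary medium. For stationary functions we define the bulk and wall means
\[
\la p\ra_{\rm b}=\frac1\varpi\E\int_{O\cap[0,1)^d}\int_\Sp p,\qquad\la X\ra_{\rm w}=\frac1\varpi\E\int_{\partial O\cap[0,1)^d}\int_{\omega\cdot n>0}X\,\omega\cdot n.
\]
A subscript $j$ on a norm restricts it to a ball $B(j,C)$. We write $\Av z_j=\limsup_{N\to\infty}N^{-d}\sum_{|j|\le N}z_j$. The ergodic theorem will be applied to countably many functions only.

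\subsection{The effective matrix}\label{subsec:A}
Let $\XX$ be the Hilbert space of stationary functions on $\Gamma_+$ with $\la X^2\ra_{\rm w}<\infty$. Each element is the exit value of a unique first integral, with which we identify it. Reversing the chords is a unitary involution of $\XX$, by Section~\ref{subsec:first} and stationarity. Hence $\XX$ is the orthogonal sum of the spaces $\XX_{\rm ev}$ and $\XX_{\rm odd}$ of first integrals that are even and odd in $\omega$.

The map $\mathsf QX(y,\omega)=X(y,-R_y\omega)$ is another unitary involution, and $\mathsf Q\Pi=\Pi\mathsf Q=\Pi$. Put $T_\pm=1\pm(1-\alpha)\mathsf Q$. On even functions $T$ acts as $T_-$, and on odd functions it acts as $T_+$. The operator $\mathsf B=T_+^{-1}T_-\Pi^\perp$ is self-adjoint, and
\[
\tfrac\alpha{2-\alpha}\Pi^\perp\le\mathsf B\le\tfrac{2-\alpha}\alpha\Pi^\perp.
\]
Writing $\chi$ also for its restriction to $\Gamma_+$, we define
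\begin{equation}\label{eq:A}
A\xi\cdot\xi=2\inf_{Z\in\XX_{\rm ev}}\big\la(\xi\cdot\chi+Z)\,\mathsf B(\xi\cdot\chi+Z)\big\ra_{\rm w}.
\end{equation}
The value is unchanged if $y+\chi$ is replaced by the midpoint of the chord, because the difference is a stationary even first integral.

\begin{lem}\label{lem:A}
Formula \eqref{eq:A} defines a symmetric positive definite matrix. For each $\xi$ there are $W$ in the closure of $\Pi^\perp(\xi\cdot\chi+\XX_{\rm ev})$ and a balanced $Y\in\XX_{\rm odd}$ such that
\[
T_-W+T_+Y=0,\qquad\la\omega Y\ra_{\rm b}=A\xi.
\]
\end{lem}

\begin{proof}
Let $W=W_\xi$ minimize $\la W\mathsf BW\ra_{\rm w}$ in that closure. It depends linearly on $\xi$, so $A\xi\cdot\xi'=2\la W_{\xi'}\mathsf BW_\xi\ra_{\rm w}$. The function $Y=-\mathsf BW$ satisfies $\Pi Y=0$ and is orthogonal to $\XX_{\rm ev}$. It is therefore odd and balanced. Since $\omega\cdot\nabla\chi=-\omega$, Green's formula and stationarity give
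\[
\la\xi'\cdot\omega\,Y\ra_{\rm b}=-\la\omega\cdot\nabla(\xi'\cdot\chi\,Y)\ra_{\rm b}=-2\la\xi'\cdot\chi\,Y\ra_{\rm w}=2\la W_{\xi'}\mathsf BW_\xi\ra_{\rm w}=A\xi\cdot\xi'.
\]

For positivity, let $Z\in\XX_{\rm ev}$ be bounded, and consider the even first integral $X=\xi\cdot(y+\chi)+Z$. Take $b_j$ and $\psi$ as in the proof of Proposition~\ref{prop:H1}. The numbers $X_j=\iint b_jX$ satisfy $\sup_j|X_j-\xi\cdot j|<\infty$. Since $\psi$ is balanced,
\[
|X_j-X_{j'}|=\Big|\int_{\partial O\times\Sp}(X-\Pi X)\,\psi\,\omega\cdot n\Big|\lesssim\|\Pi^\perp(\xi\cdot\chi+Z)\|_{{\rm w},j}.
\]
Averaging over large cubes yields $|\xi|^2\lesssim\la|\Pi^\perp(\xi\cdot\chi+Z)|^2\ra_{\rm w}$, uniformly in $Z$.
\end{proof}

\subsection{Lipschitz correctors}
\begin{lem}\label{lem:corr}
Fix $\xi$ and $\eta>0$. There is a bounded $Z\in\XX_{\rm ev}$ and, almost surely, a balanced locally Lipschitz first integral $X$ such that $\Av\|X\|_{\Lip,j}^2<\infty$ and
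\[
\Av\|X-Z-Y\|^2_{{\rm w},j}+\Av\|\Pi^\perp T(\xi\cdot\chi+X)\|^2_{{\rm w},j}\lesssim\eta^2.
\]
\end{lem}

\begin{proof}
We first show that first integrals with a deterministic Lipschitz bound are dense in $\XX$. It suffices to approximate a bounded element. Extend it by zero outside $O$ and mollify it in $(y,\omega)$, which gives a stationary function $p$. As the mollification is removed, the chord means of $p$ converge to the given element in the bulk mean square. They are bounded, and the bulk and wall measures on chords are equivalent, so they converge in $\XX$. Finally $\mathsf E_kp$ tends to the chord mean of $p$ in $\XX$. This proves the density.

Taking even and odd parts, we find Lipschitz $Z\in\XX_{\rm ev}$ and $Y'\in\XX_{\rm odd}$ such that $\Pi^\perp(\xi\cdot\chi+Z)-W$ and $H=Y'-Y$ have norm at most $\eta$ in $\XX$. It remains to remove the flux $q=\FF Y'=\FF H$, which is Lipschitz, by a small correction.

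The first integrals $H_j=\beta_j(y+\chi)H$ have bounded support, so $\int\FF H_j=0$. Let $p_i$ be a Lipschitz bump of integral one on $\partial O\cap B(i,C)$, and set
\[
q_j=\beta_jq-p_j\int\beta_jq+\sum_ip_i\int\beta_i\,\FF H_j.
\]
Then $\sum_jq_j=q$. Each $q_j$ is supported in $B(j,C)$, has integral zero, and satisfies
\[
\|q_j\|_{L^2}\lesssim\|H\|_{{\rm w},j},\qquad\|q_j\|_\Lip\lesssim\|Y'\|_\Lip+\|H\|_{{\rm w},j}.
\]
Let $\psi_j$ be given by Lemma~\ref{lem:div}(1) for $q_j$. Then $X=Z+Y'-\sum_j\psi_j$ is a balanced first integral. The ergodic theorem gives $\Av\|H\|_{{\rm w},j}^2\lesssim\eta^2$, which implies the bounds on $X$ and on $X-Z-Y$. The last bound follows from the identity
\[
\Pi^\perp T(\xi\cdot\chi+X)=T_-\big(\Pi^\perp(\xi\cdot\chi+Z)-W\big)+\Pi^\perp T(X-Z-Y).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:av}
Let $p$ be stationary with $\la p^2\ra_{\rm b}<\infty$. Almost surely, for every $\eta>0$ there is a balanced $\psi$ with $\|\psi\|_\Lip<\infty$ and
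\[
\Av\|p-\la p\ra_{\rm b}-\omega\cdot\nabla\psi\|^2_{L^2(O\times\Sp),j}\le\eta^2.
\]
\end{lem}

\begin{proof}
By truncation, mollification and the ergodic theorem, we may assume that $p$ is bounded and Lipschitz, with $\la p\ra_{\rm b}=0$. For a large integer $N$, let $\bar p_j$ be the mean of $p$ over $O\times\Sp$ with weight $\beta_j(\cdot/N)$. Apply Lemma~\ref{lem:div}(2) to each function $(p-\bar p_j)\beta_j(\cdot/N)$ and sum. This gives a balanced Lipschitz $\psi$ with $p-\omega\cdot\nabla\psi=\sum_j\bar p_j\beta_j(\cdot/N)$. The sequence $(\bar p_j)$ is stationary, so $\E\Av\bar p_j^{\,2}\lesssim\E\bar p_0^{\,2}$. This tends to $0$ as $N\to\infty$, by ergodicity. By Fatou's lemma, $\liminf_N\Av\bar p_j^{\,2}=0$ almost surely.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:limit}}\label{subsec:proof}
Fix a typical realization and $t_*\ge1$. Consider a sequence of parameters with $\delta\to0$, and solutions with $\|h(0)\|\le1$. We omit the index of the sequence and extract subsequences freely. We have $\one_\Omega\rightharpoonup\varpi$ in $U$, and we may assume that $\I^*h(0)\rightharpoonup\varpi\rho_{\rm in}$ in $L^2(U)$. By (S2), the fields $\chi$ built from $\delta^{-1}\Omega$ and from $O$ agree over any compact subset of $U$ when $\delta$ is small.

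\medskip\noindent{\it Step 1: compactness.}
By Lemma~\ref{lem:mom}, $\I^*h(t)\rightharpoonup\varpi\rho(t)$ uniformly on $[0,t_*]$, for a weakly continuous $\rho$ with $\rho(0)=\rho_{\rm in}$. Let $\eta>0$. Proposition~\ref{prop:H1} with $a$ small, followed by Rellich's theorem in $U$, shows that $h-\rho$ is within $\eta$ in $L^2(0,t_*;\HH)$ of a finite sum $\sum_ic_i(t)e_i(x)$. Here the $e_i$ are fixed smooth functions, and the $c_i$ are bounded in $L^2(0,t_*)$. Since $\la h(t)-\rho(t),e_i\ra\to0$ boundedly, we get $\limsup\int\|h-\rho\|^2\lesssim\eta$. Therefore
\begin{equation}\label{eq:strong}
\int_0^{t_*}\|h-\rho\|^2\d t\longrightarrow0.
\end{equation}

\medskip\noindent{\it Step 2: the fast particles and their current.}
Let $r=|v|/V_1$, so that $\eps v=r\omega/\delta$. Let $\mu_\delta(r)\d r$ be the image of $\theta^{-1}M\d v$. We write $\int_{\rm b}$ for the integral over $(t,x,\omega,r)$ with $x\in\Omega$. We write $\int_{\rm w}$ for the integral with $x\in\partial\Omega$ and weight $(\omega\cdot n)_+$. For test functions that depend smoothly on time and have compact support in $(0,t_*)$, \eqref{eq:weak} and \eqref{eq:energy} become
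\begin{gather}
\int\la h,\partial_t\varphi\ra\d t+\int_{\rm b}\mu_\delta\Big(h\,\frac r\delta\,\omega\cdot\nabla_x\varphi+h^\perp L^\dagger\varphi\Big)=\int_{\rm w}\mu_\delta\frac r\delta\,g\,T\varphi,\label{eq:wr}\\
\int_{\rm b}\mu_\delta|h^\perp|^2+\int_{\rm w}\mu_\delta\frac r\delta\,g^2\lesssim1.\label{eq:er}
\end{gather}
For vector fields $\Psi(t,x,r)$, define the current
\[
J_\delta(\Psi)=\int_{\rm w}\mu_\delta\,r\,\vartheta(r/\delta^2)\,g\;T\chi\cdot\Psi.
\]
By \eqref{eq:er},
\begin{equation}\label{eq:J}
|J_\delta(\Psi)|^2\lesssim\delta\int_{\rm w}\mu_\delta\,r\,\vartheta(r/\delta^2)\,|\Psi|^2.
\end{equation}
By (G1), every weak limit of $\delta\,\mathcal H^{d-1}|_{\partial\Omega}$ is at most $C\one_U\d x$.

In Steps 2--4 we assume $s<1/2$. Let $\mu(r)=m_\infty r^{-1-2s}$. Then $\mu_\delta\lesssim\mu$, $\mu_\delta/\mu\to1$ locally uniformly, and $r\mu$ is integrable at $0$. By \eqref{eq:J}, there is $J\in L^2(r\mu\d r\d x\d t)$ such that $J_\delta(\Psi)\to\int r\mu\,J\cdot\Psi$ for all $\Psi\in C_c([0,t_*]\times\overline U\times[0,\infty))$. By \eqref{eq:er}, there is a function $u(t,x,r)$ such that
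\[
\frac{\mu_\delta}\mu\one_\Omega\int_\Sp h^\perp\d\omega\rightharpoonup\varpi(u-\rho)\qquad\text{in }L^2(\mu\d r\d x\d t).
\]
We claim that, for $p$ as in Lemma~\ref{lem:av} and scalar $\Psi\in C_c^\infty((0,t_*)\times U\times(0,\infty))$,
\begin{equation}\label{eq:two}
\int_{\rm b}\mu_\delta\,h\,p(x/\delta,\omega)\,\Psi\longrightarrow\varpi\la p\ra_{\rm b}\int\mu\,u\,\Psi.
\end{equation}
This is clear for constant $p$, and $h$ is bounded in $L^2(\mu_\delta)$ on the support of $\Psi$. By Lemma~\ref{lem:av}, it remains to show that $\omega\cdot\nabla\psi$ contributes nothing when $\psi$ is balanced and Lipschitz. Take $\varphi=\delta^2\psi(x/\delta,\omega)\Psi/r$ in \eqref{eq:wr}. The transport term is $\int_{\rm b}\mu_\delta h\,(\omega\cdot\nabla\psi)\Psi+O(\delta)$. All other terms are $O(\delta)$, by \eqref{eq:c1} and \eqref{eq:er}. This proves \eqref{eq:two}.

\medskip\noindent{\it Step 3: Fick's law at each speed.}
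Let $\xi$ be a basis vector and let $X$ be given by Lemma~\ref{lem:corr}. Take $\varphi=\delta X(x/\delta,\omega)\Psi$ in \eqref{eq:wr}, with $\Psi$ as in \eqref{eq:two}. The time derivative and the collision term are $O(\delta)$, by \eqref{eq:c1} and the averaged Lipschitz bound on $X$. Since $X$ is a first integral, the transport term is
\[
\int_{\rm b}\mu_\delta\,r\,h\,X\,\omega\cdot\nabla_x\Psi=\varpi\int r\mu\,u\,A\xi\cdot\nabla_x\Psi+O(\eta)+o(1).
\]
Here we replaced $X$ by $Z+Y$, and used \eqref{eq:two} with $\la\omega(Z+Y)\ra_{\rm b}=A\xi$. The replacement is allowed because the wall norm of a first integral controls its bulk norm. Since $\Pi g=0$ at each speed, the wall term is
\[
\int_{\rm w}\mu_\delta\,r\,g\,\Psi\,\Pi^\perp T(\xi\cdot\chi+X)-J_\delta(\xi\Psi)=-\int r\mu\,J\cdot\xi\,\Psi+O(\eta)+o(1).
\]
Letting $\eta\to0$, we obtain
\begin{equation}\label{eq:fick}
J=\varpi A\nabla_xu.
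\end{equation}
In particular, $u(t,\cdot,r)\in H^1(U)$ for almost every $(t,r)$.

\medskip\noindent{\it Step 4: the limiting equation for $s<1/2$.}
We pass to the limit in \eqref{eq:mom} with $V=V_1$. The remainder vanishes by \eqref{eq:scales}. The wall term is the current tested against $-G\nabla e$, up to $O(\delta)$. For the collision term we use \eqref{eq:c3}, (S3), \eqref{eq:strong} and \eqref{eq:two} with $p=\nu_\infty$. The function $e\,\LL G$ need not have compact support in $U\times(0,\infty)$, but \eqref{eq:er} allows us to approximate it in $L^2(\mu\d r\d x)$. With \eqref{eq:fick} we find, in the sense of distributions,
\[
\frac{\mathrm d}{\mathrm dt}\int_U\rho e=\int_0^\infty\!\!\int_U\Big[\bar\nu\,(u-\rho)\,e\,\LL G-rG\,A\nabla u\cdot\nabla e\Big]\d x\,\mu\d r.
\]
No condition was imposed on $e$ at $\partial U$, so this extends to all $e\in H^1(U)$.

Let $\A e=\lambda e$ with $\lambda>0$, and set $\hat\rho=\int\rho e$ and $\hat u=\int ue$. Then
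\[
\hat\rho\,'=\int_0^\infty(\hat u-\hat\rho)\big(\bar\nu\LL G-\lambda rG\big)\mu\d r-\lambda\hat\rho\int_0^\infty rG\,\mu\d r.
\]
The first integral vanishes for
\[
G_\lambda(r)=\frac{\bar\nu}{\bar\nu+\lambda r}\quad\text{if }L=L_1,\qquad G_\lambda(r)=e^{-\lambda r/\bar\nu}\quad\text{if }L=L_2.
\]
To justify this choice, use the profiles $G=[1+(G_\lambda-1)\vartheta(Nr)]\,[1-\vartheta(r/N)]$ and let $N\to\infty$. Dominated convergence applies, since $|\LL G|+r|G|\lesssim\min(r,1)\in L^1(\mu)\cap L^2(\mu)$. Finally,
\[
\lambda\int_0^\infty rG_\lambda\,\mu\d r=m_\infty\bar\nu^{1-2s}\lambda^{2s}\int_0^\infty z^{-2s}G_{\bar\nu}(z)\d z=\kappa\lambda^{2s}.
\]
Hence $\hat\rho\,'=-\kappa\lambda^{2s}\hat\rho$. The case $\lambda=0$ is conservation of mass. We have proved that
\begin{equation}\label{eq:ident}
\rho(t)=e^{-\kappa t\A^{2s}}\rho_{\rm in}.
\end{equation}

\medskip\noindent{\it Step 5: the case $s=1/2$.}
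Fix a nonnegative profile $G$. Now $\mu_\delta\lesssim|\log\delta|^{-1}r^{-2}$, and $|\log\delta|\,r^2\mu_\delta\to m_\infty$ as $rV_1\to\infty$. Therefore
\[
\int r\,\vartheta(r/\delta^2)\,G\,\mu_\delta\d r\to2m_\infty,\qquad\int r^2G^2\mu_\delta\d r\to0.
\]
By \eqref{eq:J}, there is $J\in L^2((0,t_*)\times U)$ such that $J_\delta(G\Psi)\to\int J\cdot\Psi$ for continuous vector fields $\Psi(t,x)$.

Repeat Step 3 with $\varphi=\delta X\,\vartheta(r/\delta^2)G(r)\Psi(t,x)$, where $\Psi\in C_c^\infty((0,t_*)\times U)$. The collision term is $O(|\log\delta|^{-1/2})$ by \eqref{eq:c2}. In the transport term we may replace $h$ by $\rho$, by the second limit above, \eqref{eq:er} and \eqref{eq:strong}. The ergodic theorem then gives $J=2m_\infty\varpi A\nabla\rho$.

In \eqref{eq:mom}, the collision term and the remainder are $O(|\log\delta|^{-1/2})$ in $L^2(0,t_*)$. So $\frac{\mathrm d}{\mathrm dt}\int\rho e=-2m_\infty\int A\nabla\rho\cdot\nabla e$ for all $e\in H^1(U)$, and \eqref{eq:ident} holds again.

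\medskip\noindent{\it Step 6: convergence in operator norm.}
By \eqref{eq:strong}, the nonincreasing functions $\|h(t)\|^2$ converge in $L^1(0,t_*)$ to the continuous function $\varpi\|\rho(t)\|_{L^2(U)}^2$. They therefore converge locally uniformly in $(0,t_*)$. Combined with the uniform weak convergence of Step 1, this gives $\|h(t)-\rho(t)\|\to0$ locally uniformly in $(0,t_*)$.

The operator $e^{-\kappa t_0\A^{2s}}$ is compact, so $\varpi^{-1}e^{-\kappa t\A^{2s}}\I^*h(0)\to\rho(t)$ in $L^2(U)$, uniformly for $t\ge t_0$. Since the sequence and $t_*$ were arbitrary, \eqref{eq:limit} holds on bounded time intervals. For large $t$, Theorem~\ref{theo:hypo} shows that the two operators in \eqref{eq:limit} are exponentially close to $P$ and to $\frac{|\Omega|}{\varpi|U|}P$ respectively. As $|\Omega|\to\varpi|U|$, the proof is complete.\qed

\subsection{The case of specular reflection}
\begin{proof}[Proof of Theorem~\ref{theo:sinai}]
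Here $S(t)$ is the perturbation of the unitary billiard group by the bounded dissipative operator $L_1$. It commutes with translations by $\delta\Z^d$. It thus acts separately on the orthogonal Bloch spaces
\[
\{h:\ h(y+j,v)=e^{ik\cdot j}h(y,v)\ \text{for all }j\in\Z^d\},\qquad k=\delta\xi\in[-\pi,\pi)^d,\quad\xi\in2\pi\Z^d.
\]
We work in one of them, in the variables $(\tau,y)$, with normalized measure on the cell. Let $\|h(0)\|=1$, $e=e^{ik\cdot y}$ and $c(\tau)=\iint h\bar eM$. It suffices to prove that
\begin{equation}\label{eq:fibre}
\big\|h(t/\theta)-e^{-\kappa t(A\xi\cdot\xi)^{2s}}c(0)\,e\big\|\to0
\end{equation}
uniformly in $k$, $\eps$, $h(0)$ and $t\ge t_0$. Indeed, the remaining Fourier modes of the limiting semigroup have $|\xi|\ge\pi/\delta$ and are negligible.

Apply Lemma~\ref{lem:pore} in a ball containing a cell and its neighbours. Comparing $h$ with its translates $e^{ik_i}h$, and using $\int_0^\infty\|h^\perp\|^2\d\tau\lesssim1$, we get
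\begin{equation}\label{eq:bloch}
\int_0^\infty\big(|k|^2\|h\|^2+\|h-ce\|^2\big)\d\tau\lesssim V_0^{2s}.
\end{equation}
Since $\theta V_0^{2s}=\delta^{4s}$ and the semigroup is contractive, this proves \eqref{eq:fibre} for $k=0$ and for $k$ bounded away from $0$. It remains to treat sequences with $0\ne k\to0$. We may assume that $Ak\cdot k/|k|^2\to\lambda>0$. Put $\theta_k=(|k|^2/V_0)^{2s}=\theta|\xi|^{4s}$.

Let $p=|v|/V_0$, and let $\nu_\tau$ be the value of $\nu$ at time $\tau$ along the billiard orbit of $(y,v)$, that is, after path length $p\tau$. Following \cite{Mellet}, set
\[
\varphi(y,v)=\int_0^\infty\nu_\tau\,e^{-\int_0^\tau\nu}\,\bar e(y_{p\tau})\d\tau.
\]
This function is in the domain of the billiard generator, and $V_0^{-1}v\cdot\nabla_y\varphi=\nu(\varphi-\bar e)$. Hence
\[
V_0^{-1}v\cdot\nabla_y\varphi+L_1^\dagger\varphi=\int\zeta\,M(v')\,(\varphi-\bar e)(y,v')\d v'.
\]
By (B), at each speed $\|\varphi-\bar e\|_{L^2_{y,\omega}}\lesssim\min(1,|k|\sqrt p,|k|p)$. Fix $\gamma$ with $2s<\gamma<\min(4s,1)$. Integrating over the speeds gives
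\[
\|\varphi-\bar e\|^2\lesssim\theta_k,\qquad\Big\|\int|\varphi-\bar e|M\d v\Big\|_{L^2_y}\lesssim V_0^{-2s}|k|^\gamma.
\]
So $b=\iint h\varphi M$ satisfies $|b-c|\lesssim\theta_k^{1/2}$ and, by the symmetry of $\zeta$,
\begin{equation}\label{eq:ode}
b'=-a_kc+O\big(V_0^{-2s}|k|^\gamma\|h-ce\|\big),\qquad a_k=\iint\nu\,(1-e\varphi)\,M.
\end{equation}
By \eqref{eq:bloch}, the integral of the error over $[0,t_*/\theta_k]$ is $O(\sqrt{t_*}\,|k|^{\gamma-2s})$, which tends to $0$.

We now compute $a_k$. Let $r=|k|^2p$. The image of $\theta_k^{-1}M\d v$ has a density which is $O(\mu)$ and tends to $\mu=m_\infty r^{-1-2s}$. The contribution of the speed $r$ to $a_k$ is
\[
a_k(r)=\E\Big[\nu_0\int_0^\infty\nu_\tau e^{-\int_0^\tau\nu}\,F_k(\tau)\d\tau\Big],\qquad F_k(\tau)=1-e^{-ik\cdot(y_{p\tau}-y_0)}.
\]
The part of $F_k$ that is linear in $k$ contributes nothing. Indeed, integration by parts and invariance of the measure give
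\[
\E\Big[\nu_0\int_0^\infty\nu_\tau e^{-\int_0^\tau\nu}(y_{p\tau}-y_0)\d\tau\Big]=p\,\E\Big[\omega\int_0^\infty\nu_{-\tau}e^{-\int_{-\tau}^0\nu}\d\tau\Big]=p\,\E[\omega]=0.
\]
The moment bound in (B) then yields $|a_k(r)|\lesssim\min(r,1)$.

Fix $r$. By ergodicity and (S3), $\int_0^\tau\nu\to\bar\nu\tau$ almost surely. Moreover $\E|F_k(\tau)-F_k(\tau')|^2\lesssim r|\tau-\tau'|$. Approximating $F_k$ by step functions, we may thus replace $\nu_\tau e^{-\int_0^\tau\nu}$ by $\bar\nu e^{-\bar\nu\tau}$. Moving the initial point by a fixed length along its orbit changes $F_k$ by $O(|k|)$. So we may also replace $\nu_0$ by a long time average of $\nu_\infty$, and then by $\bar\nu$. The limit theorem in (B) now gives
\[
a_k(r)\to\bar\nu\int_0^\infty\bar\nu e^{-\bar\nu\tau}(1-e^{-\lambda r\tau})\d\tau=\frac{\bar\nu\lambda r}{\bar\nu+\lambda r}.
\]
By dominated convergence, $a_k/\theta_k\to\kappa\lambda^{2s}$.

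By \eqref{eq:ode} and Gr\"onwall's lemma, $c(\tau)-e^{-\kappa\lambda^{2s}\theta_k\tau}c(0)\to0$ uniformly for bounded $\theta_k\tau$. By \eqref{eq:bloch}, $\theta_k\int\|h-ce\|^2\d\tau\lesssim|k|^{4s}\to0$. Since $\|h\|^2=|c|^2+\|h-ce\|^2$ is nonincreasing, $\|h-ce\|\to0$ uniformly for $\theta_k\tau$ in compact subsets of $(0,\infty)$. For large $\theta_k\tau$, both terms in \eqref{eq:fibre} are small, by contractivity. Since $\theta_kt/\theta=|\xi|^{4s}t\ge t_0$, this proves \eqref{eq:fibre}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $\mathsf K$ be $e^{-\kappa\A^{2s}}$ minus the projection on constants. By \eqref{eq:limit}, $S(1)-P$ is within $o(1)$ of the self-adjoint operator $\mathsf K_\delta=\varpi^{-1}\I\mathsf K\I^*$. This operator has the same nonzero spectrum as $\varpi^{-1}\mathsf K^{1/2}\one_\Omega\mathsf K^{1/2}$, which tends in norm to the compact operator $\mathsf K$. Hence $\|S(1)-P\|\to\|\mathsf K\|$. A small circle centered at $\|\mathsf K\|$ eventually encloses spectrum of $\mathsf K_\delta$ and stays at a fixed distance from that spectrum. By continuity of Riesz projections, it also encloses spectrum of $S(1)-P$. So the spectral radius of $S(1)-P$ tends to $\|\mathsf K\|=e^{-\kappa\mu_1(\A)^{2s}}$.
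\end{proof}

\appendix
\section{First integrals with prescribed flux}\label{app:flux}
We prove Lemma~\ref{lem:div}(1). Call a pair $y,y'\in\partial O$ \emph{$\eta$-good} if $|y-y'|\ge\eta$ and
\[
\dist(z,\R^d\setminus O)\ge\eta\min(|z-y|,|z-y'|)\qquad\text{for all }z\in[y,y'].
\]
A pair is good for some $\eta>0$ exactly when it bounds a chord that is transversal at both ends.

This notion is stable. There is $c=c(\eta,K)>0$ such that an $\eta$-good pair remains $\eta/2$-good if its points move by at most $c$ on the wall. The same is true if, in addition, $O$ is replaced by a $K$-medium whose signed distance function differs by at most $c$ on $B(y,2K)$. Indeed, (G1) forces the normals to be close. The interior balls then give the inequality near the ends of the segment, and the closeness of the distance functions gives it elsewhere.

\medskip\noindent{\it Any two points of $\partial O$ are joined by a chain of good pairs.}
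Each $y\in\partial O$ has a good partner, by Sard's theorem for the $C^1$ map $y'\mapsto(y'-y)/|y'-y|$ from $\partial O\setminus\{y\}$ to $\Sp$. By stability, nearby points share this partner. The classes of points joined by chains are therefore open and closed. If there were several, $\partial O$ would split into two nonempty closed unions of classes. Since $O$ is connected, some $z\in O$ would be equidistant from them. The two nearest points would lie on the boundary of a ball contained in $O$, and would form a good pair. This is a contradiction.

\medskip\noindent{\it The chains are uniform.}
The set of $K$-media with $0\in\partial O$ is compact for the locally uniform convergence of signed distances, because (G1)--(G3) pass to the limit. With stability, this gives $\eta>0$ and $N$, depending only on $d,K,\ell$, such that any two wall points at distance at most $2\ell$ are joined by a chain of at most $N$ pairs that are $\eta$-good.

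\medskip\noindent{\it Transfer of flux along a good pair.}
Let $(y,y')$ be $\eta$-good. Let $q$ and $p$ be Lipschitz functions on $\partial O$, supported in $B(y,c/2)$ and $B(y',c/2)$ respectively, with $\int p=1$. On the oriented chord from $z'\in\partial O\cap B(y',c)$ to $z\in\partial O\cap B(y,c)$, with direction $\omega$, set
\[
\psi=q(z)\,p(z')\,\frac{|\Sp^{d-1}|\,|z-z'|^{d-1}}{|\omega\cdot n(z)|\,|\omega\cdot n(z')|}.
\]
Set $\psi=0$ elsewhere. These chords are $\eta/2$-good. They therefore fill a relatively open subset of $\overline O\times\Sp$, on which the endpoints are uniformly Lipschitz functions, and in which $\psi$ has compact support. Thus $\psi$ is a Lipschitz first integral, with
\[
\|\psi\|_\Lip\lesssim\|q\|_\Lip\|p\|_\Lip,\qquad\|\psi\|_{\rm w}\lesssim\|q\|_{L^2}\|p\|_{L^2}.
\]
The change of variables from $\omega$ to the other endpoint gives $\FF\psi=q-p\int q$.

Finally, split the function $q$ of the lemma into a bounded number of pieces supported in balls of radius $c/2$. Transfer each piece along a chain to one fixed bump $p$, using fixed bumps at the intermediate points. The sum of the first integrals so obtained has flux $q-p\int q=q$, and it satisfies both bounds.\qed

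\section{Construction of the semigroup}\label{app:sg}
For $k\ge1$, multiply the right side of \eqref{eq:bc} by $1-1/k$. If $L=L_2=\nu L_0$, also replace $L$ by the bounded operator $k\nu(e^{L_0/k}-1)$. We take for $\lambda_0$ the product of $\inf\nu$ and the coercivity constant of $L_0$. The approximate operator is then coercive with a constant $\lambda_k\to\lambda_0$, and its adjoint converges to $L^\dagger$ in $\HH$ on test functions. If $L=L_1$, set $\lambda_k=\lambda_0$.

The wall operator is now a strict contraction. For $F\in\HH$, the resolvent equation $h-\Lambda_kh=F$ of the approximate problem therefore has a solution with square integrable traces. It is obtained by characteristics, a Neumann series and a bounded dissipative perturbation. Green's formula gives
\[
\la F,h\ra\ge\|h\|^2+\frac{\lambda_k}\theta\|h^\perp\|^2+\frac\eps{2\theta}\Big(\alpha(2-\alpha)\|\Pi^\perp\gamma_+h\|_\partial^2+\frac1k\|(1-\alpha+\alpha\Pi)\gamma_+h\|_\partial^2\Big).
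\]
Along a subsequence, the linear maps $F\mapsto(h,\Pi^\perp\gamma_+h)$ converge weakly to a map $F\mapsto(h,g)$. The damping contributes $O(k^{-1/2})$ to the weak formulation, and $\Pi\gamma_+h$ otherwise drops out because test functions are balanced. Hence $\theta\la h-F,\varphi\ra$ equals the right side of \eqref{eq:weak}. In particular $F\mapsto h$ is injective, and we can define $\Lambda h=h-F$.

By lower semicontinuity,
\[
-2\theta\la\Lambda h,h\ra\ge2\lambda_0\|h^\perp\|^2+\alpha(2-\alpha)\eps\|g\|_\partial^2,
\]
and $1-\Lambda$ is onto. The Lumer--Phillips theorem gives a contraction semigroup. It satisfies \eqref{eq:weak} and \eqref{eq:energy} for data in the domain of $\Lambda$, and then for all data by density. Testing with $G(|v|/V)$ and letting $V\to\infty$ shows that $S(t)^*1=1$. Since $S(t)$ is a contraction, $S(t)1=1$ as well.

\end{document}
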